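\documentclass{article}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}

\def\A{\mathcal A}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\F{\mathscr F}
\def\H{\mathcal H}
\def\L{\mathcal L}
\def\X{\mathcal X}
\def\Ha{\mathbf H}
\def\ads{{\mathrm{ads}}}
\def\disc{{\mathrm{disc}}}
\def\rad{{\mathrm{rad}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Wind}{Wind}
\DeclareMathOperator{\Pv}{Pv}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Levinson's theorem for dissipative systems\\ with arbitrary spectral singularities}
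\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H=-\Delta+V$ on $L^2(\R^d)$, $d\ge3$, where $V\in L^{d/2}$ is non-real and $\Im V\le0$. We prove that the dimension of the space of asymptotically disappearing states, finite or not, is minus the generalized winding number of the scattering determinant. Nothing is assumed about spectral singularities. For $d=3$ we turn this equality into an integral formula. We also construct, for every $\beta<1/2$, a potential of size $O(\e^{-|x|^\beta})$ for which this dimension is infinite although $H$ has no eigenvalue. The exponent $1/2$ is sharp.
\end{abstract}

\section{Introduction}

A target that can capture the particle it scatters is commonly modelled by a potential with non-positive imaginary part. The standard example is the optical model of nuclear physics \cite{FPW}. The Hamiltonian $H=H_0+V$, with $H_0=-\Delta$, then generates a contraction semigroup on $\H=L^2(\R^d)$, and the loss of squared norm is the probability of capture. The states that are captured with certainty are called \emph{asymptotically disappearing}. They form the closed subspace
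$$
\H_\ads(H):=\big\{f\in\H\mid \lim_{t\to\infty}\|\e^{-itH}f\|=0\big\}.
$$
It contains the closed span $\H_\disc(H)$ of the generalized eigenvectors belonging to non-real eigenvalues.

Scattering theory for such operators is developed in \cite{Ka,Da,FF,FN}, among other works. Its basic objects are
$$
W_-:=\slim_{t\to\infty}\e^{-itH}\e^{itH_0},\qquad W_+:=\slim_{t\to\infty}\e^{itH^*}\e^{-itH_0},\qquad S:=W_+^*W_- .
$$
In the spectral representation of $H_0$, the operator $S$ is given by a family of contractions $S(\lambda)$, $\lambda>0$. The energies at which $S(\lambda)$ is not invertible are the \emph{spectral singularities}. We write $E$ for the set they form.

For real potentials, Levinson's theorem \cite{Lev} recovers the number of bound states from the phase of the scattering matrix. We refer to \cite{Ne} for the approach by determinants, to \cite{Ri} for the interpretation as an index theorem, and to \cite{ACLR} for recent work. A dissipative version was proved by Alexander, Faupin and Richard \cite[Thm.~4.9]{AFR}. They assume that $d=3$, that $|V(x)|\le C\langle x\rangle^{-\alpha}$ with $\alpha>7$, that $\Im V<0$ on an open set, and that $E=\emptyset$. They obtain
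\begin{equation}\label{eq:AFR}
\frac1{2\pi i}\int_0^\infty\d\lambda\,\Big(\Tr\big(S(\lambda)^{-1}S'(\lambda)\big)+c\lambda^{-1/2}\Big)=-\dim\H_\ads(H),
\quad c:=\frac i{4\pi}\int_{\R^3}\d x\,V(x),
\end{equation}
and deduce that $\H_\ads(H)=\H_\disc(H)$. The latter equality had been established in \cite{FF,FFz} when there are finitely many eigenvalues and finitely many spectral singularities, all of finite order. Bruneau, Frantz and Nicoleau \cite{BFN} have since described the spectral shift function near a spectral singularity of finite order, for compactly supported potentials.

Two questions remain. Can the disappearing states be counted from the scattering matrix when $E$ is arbitrary? And are they always spanned by generalized eigenvectors? We show that the answers are yes and no, respectively.

Our only assumption is that $d\ge3$ and
\begin{equation}\label{eq:hyp}
V\in L^{d/2}(\R^d),\qquad \Im V\le0,\qquad \Im V<0\ \hbox{ on a set of positive measure.}
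\end{equation}
This class is scale invariant. It allows unbounded potentials and every decay rate $\alpha>2$, whereas for $\alpha=2$ the scattering matrix need not describe a loop (Remark \ref{rem:two}). Theorem \ref{thm:index} states that
$$
\Index(W_-)=\Wind\big({\det}_d\,S(\cdot)\big)=-\dim\H_\ads(H),
$$
where $\det_d$ is the regularized determinant. If $E=\emptyset$, the middle term is the ordinary winding number. Otherwise the curve passes through the origin and $W_-$ is not Fredholm. The winding number is then defined through a scalar Wiener--Hopf operator, and the three terms may equal $-\infty$.

For $d=3$, Theorem \ref{thm:formula} makes this explicit. One has to subtract from the phase of the determinant the conjugate function of the logarithm of its modulus. If $V$ is also integrable, as it must be for $c$ to be defined, the result is an integral formula valid for every $E$. It reduces to \eqref{eq:AFR} when $E=\emptyset$, and a spectral singularity of order $\nu$ contributes $-\nu/2$ to the right-hand side.

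The quantity counted by these formulas can differ from the number of eigenvalues. For every $\beta<1/2$, Theorem \ref{thm:example} provides a potential on $\R^3$ with $|V(x)|\le C\e^{-|x|^\beta}$ such that
$$
\H_\disc(H)=\{0\},\qquad \dim\H_\ads(H)=\infty .
$$
This cannot happen for $\beta=1/2$. The same threshold was found by Pavlov \cite{Pa1} for the finiteness of the discrete spectrum. His examples have infinitely many eigenvalues, as do the slowly decaying examples of B\"ogli \cite{Bo}. We borrow from Pavlov the idea of producing the potential by solving an inverse problem.

The idea that disappearing states correspond to an inner factor comes from the theory of Sz.-Nagy and Foias \cite{SNF}. It has been applied to dissipative Schr\"odinger operators in \cite{Pa2,St}, by means of the characteristic function. We work instead with the Birman--Schwinger operator, which is directly related to $S(\lambda)$ and is well behaved under \eqref{eq:hyp}. Section \ref{sec:frame} sets up the scattering theory. Section \ref{sec:W} computes the cokernel of the wave operators, and Section \ref{sec:Lev} contains Levinson's theorem. The example is constructed in Section \ref{sec:ex}. Dimensions $1$ and $2$ are not treated.

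\section{Framework and scattering theory}\label{sec:frame}

We denote by $\C_\pm$ the open half-planes and set $\dot\R:=\R\cup\{\infty\}$. For a Banach space $Y$, let $\A_\pm(Y)$ be the space of $Y$-valued functions that are holomorphic in $\C_\pm$ and continuous on $\C_\pm\cup\dot\R$. Hardy spaces are written $\Ha^p$, and Schatten classes $\L^p$.

For an integer $p$, the function $A\mapsto\det_p(1+A)$ is holomorphic on $\L^p$ and bounded on bounded sets. It depends only on the non-zero eigenvalues of $A$, and it vanishes exactly when $1+A$ is not invertible \cite[Ch.~9]{Si}. By \cite{BCG} there is a continuous polynomial $P_p$ on $\L^p\times\L^p$ such that
\begin{equation}\label{eq:prod}
{\det}_p\big((1+A)(1+B)\big)={\det}_p(1+A)\,{\det}_p(1+B)\,\e^{P_p(A,B)},
\end{equation}
with $P_2(A,B)=-\Tr(AB)$.

Under \eqref{eq:hyp}, $V$ is infinitesimally form bounded with respect to $H_0$. The form sum $H$ is m-sectorial and dissipative, so $\{\e^{-itH}\}_{t\ge0}$ is a contraction semigroup. As in \cite{AFR} we write $V=uv^2$, where $v=|V|^{1/2}$, $|u|=1$, and $u=1$ on $\{V=0\}$. With $R_0(z):=(H_0-z)^{-1}$ we set
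$$
M(z):=\overline u+vR_0(z)v,\qquad K(z):=uvR_0(z)v=uM(z)-1 .
$$
A point $z\notin[0,\infty)$ is an eigenvalue of $H$ if and only if $M(z)$ is not invertible. At the other points of $\C\setminus[0,\infty)$ one has \cite{Ka,GLMZ}
\begin{equation}\label{eq:res}
(H-z)^{-1}=R_0(z)-R_0(z)vM(z)^{-1}vR_0(z).
\end{equation}

The operator $H_0$ is diagonalized by the unitary map $\F_0:\H\to L^2\big(\R_+;L^2(\mathbb S^{d-1})\big)$ given by
$$
(\F_0f)(\lambda)\equiv\F_0(\lambda)f:=2^{-1/2}\lambda^{(d-2)/4}(\F f)(\sqrt\lambda\,\cdot),
$$
where $\F$ is the Fourier transform. We put $Z(\lambda):=\F_0(\lambda)v$ for $\lambda>0$, and $Z(\lambda):=0$ for $\lambda\le0$.

\begin{Lemma}\label{lem:K}
Let $V\in L^{d/2}(\R^d)$. The restrictions of $K$ to $\C_\pm$ extend to functions $K_\pm\in\A_\pm(\L^d)$ with $K_\pm(\infty)=0$. Moreover $\|Z(\lambda)\|\le C\|v\|_{L^d}$, and $M_\pm:=\overline u(1+K_\pm)$ satisfy
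\begin{equation}\label{eq:jump}
M_+(\lambda)-M_-(\lambda)=2\pi i\,Z(\lambda)^*Z(\lambda),\qquad\lambda\in\R .
\end{equation}
\end{Lemma}

\begin{proof}
Frank and Sabin \cite[Thm.~12]{FS} proved that
$$
\|aR_0(z)b\|_{\L^{d-1}}\le C\|a\|_{L^d}\|b\|_{L^d},\qquad z\in\C\setminus[0,\infty).
$$
For $v\in C_c^\infty$, continuity up to the boundary, decay at infinity and \eqref{eq:jump} are classical in the operator norm \cite{Ya}. They carry over to $\L^d$ because $\|A\|_{\L^d}^d\le\|A\|\,\|A\|_{\L^{d-1}}^{d-1}$. The bound on $Z$ then follows from \eqref{eq:jump}. Thus $vR_0(z)v$ and $Z(\lambda)$ depend continuously on $v\in L^d$, uniformly in $z$ and $\lambda$, and we conclude by density.
\end{proof}

The next lemma is the place where the sign of $\Im V$ enters. For bounded potentials, compare \cite{Wa} and \cite[Lem.~2.6]{AFR}.

\begin{Lemma}\label{lem:inv}
Assume \eqref{eq:hyp}. Then $M_+(z)$ is invertible for every $z\in\C_+\cup\dot\R$.
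\end{Lemma}

\begin{proof}
We may take $z\ne\infty$, and by compactness of $K_+(z)$ it is enough to prove injectivity. Let $M_+(z)\varphi=0$. Both $\overline u$ and $M_+(z)-\overline u$ have non-negative imaginary part, so $\varphi=0$ a.e.\ on $\Omega:=\{\Im V<0\}$.

By \cite{KRS}, the resolvent $R_0$ is uniformly bounded from $L^{2d/(d+2)}$ to $L^{2d/(d-2)}$. Let $\psi$ be a weak limit point of $R_0(z+i\varepsilon)v\varphi$ in the latter space as $\varepsilon\searrow0$. Then $v\psi=-\overline u\varphi$ and $\Delta\psi=(V-z)\psi$. In particular $\psi\in W^{2,2d/(d+2)}_{\rm loc}$, and $\psi=0$ a.e.\ on $\Omega$.

We now follow \cite{dFG}. Let $B_r$ be the ball of radius $r$ around a density point of $\Omega$. Choose a real cut-off $\chi$ supported in $B_{2r}$, equal to $1$ on $B_r$, with $|\nabla\chi|\le2/r$. The equation gives
$$
\|\nabla(\chi\psi)\|^2=\|\psi\nabla\chi\|^2-\Re\int(V-z)|\chi\psi|^2 .
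$$
For small $r$ the last term is absorbed in the left-hand side by Sobolev's inequality. Hence, as $r\to0$,
$$
\int_{B_r}|\psi|^2\le C|B_r\setminus\Omega|^{2/d}\,\|\nabla(\chi\psi)\|^2=o(1)\int_{B_{2r}}|\psi|^2 .
$$
So $\psi$ vanishes to infinite order at a point. The strong unique continuation theorem for potentials in $L^{d/2}_{\rm loc}$ \cite[Thm.~6.3]{JK} gives $\psi=0$, and therefore $\varphi=0$.
\end{proof}

We construct the wave operators by a form of Kato's smooth method \cite{Ka}. Set $\X:=L^2(\R,\d t;\H)$ and $\X_+:=L^2(\R_+;\H)$. Let $\chi_I$ be the indicator function of $I$, and $\chi_+:=\chi_{\R_+}$. We use the Fourier transform $\widehat\phi(\lambda)=(2\pi)^{-1/2}\int\d t\,\e^{i\lambda t}\phi(t)$, and we identify a bounded function of $\lambda$ with the corresponding Fourier multiplier on $\X$. By Lemma \ref{lem:inv} and the Paley--Wiener theorem, $M_+$ and $M_+^{-1}$ are \emph{causal}: they leave each space $L^2((t,\infty);\H)$ invariant.

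Define $\Gamma:\H\to\X$ by
$$
\widehat{\Gamma f}(\lambda):=\sqrt{2\pi}\,Z(\lambda)^*(\F_0f)(\lambda).
$$
Then $\|\Gamma\|\le C\|v\|_{L^d}$, and $(\Gamma f)(t)=v\e^{-itH_0}f$ when $v\in C_c^\infty$. Equation \eqref{eq:jump} becomes
\begin{equation}\label{eq:GG}
i\Gamma\Gamma^*=M_+-M_- .
\end{equation}

\begin{Proposition}\label{prop:W}
Assume \eqref{eq:hyp}. Then $W_\pm$ exist, $\ker W_+^*=\H_\ads(H)$, and
\begin{align}
W_+^*&=1-i\Gamma^*\chi_+M_+^{-1}\chi_+\Gamma,\label{eq:W}\\
S(\lambda)&=1-2\pi i\,Z(\lambda)M_+(\lambda)^{-1}Z(\lambda)^* .\label{eq:S}
\end{align}
\end{Proposition}

\begin{proof}
For $z\in\C_+$ write $\mathsf L\phi:=i\int_0^\infty\d t\,\e^{izt}\phi(t)$. For $f\in\H$ and $\phi\in\X_+$ one has
$$
\mathsf L(\Gamma f)=vR_0(z)f,\qquad \mathsf L\big(t\mapsto i\e^{-itH_0}\Gamma^*\chi_{[0,t]}\phi\big)=R_0(z)v\,\mathsf L\phi .
$$
Indeed, these follow from Fubini's theorem if $v\in C_c^\infty$, and all terms are continuous in $v\in L^d$. Also $\mathsf L(M_+^{-1}\phi)=M(z)^{-1}\mathsf L\phi$. Comparing with \eqref{eq:res} and using the uniqueness of Laplace transforms, we get
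$$
\e^{-itH}f=\e^{-itH_0}\big(f-i\Gamma^*\chi_{[0,t]}M_+^{-1}\chi_+\Gamma f\big).
$$
By causality we may replace $\chi_+$ with $\chi_{[0,t]}$. Since $\Gamma$ intertwines $\e^{-itH_0}$ with translations, we obtain for every interval $I=[t_1,t_2]$
$$
\e^{it_2H_0}\e^{-i(t_2-t_1)H}\e^{-it_1H_0}=1-i\Gamma^*\chi_IM_+^{-1}\chi_I\Gamma .
$$
The right-hand side and its adjoint converge strongly when $I$ increases to $\R_-$, $\R_+$ or $\R$. The limits are $W_-$, $W_+^*$ and $S$, respectively. This proves \eqref{eq:W} and \eqref{eq:S}. Finally $\|W_+^*f\|=\lim_{t\to\infty}\|\e^{-itH}f\|$.
\end{proof}

We use \eqref{eq:S} to define $S(\lambda)$ for all $\lambda$, so that $S(\lambda)=1$ for $\lambda\le0$, and we put $S(\infty):=1$. By \eqref{eq:jump}, $S(\lambda)-1\in\L^d$. Set
$$
s(\lambda):={\det}_d\,S(\lambda),\qquad D_d^\pm:={\det}_d(1+K_\pm)\in\A_\pm(\C).
$$

\begin{Lemma}\label{lem:s}
Assume \eqref{eq:hyp}. Then $s=D_d^-\e^{g}$ on $\dot\R$ for some $g\in C(\dot\R)$. The set $E$ is the set of real zeros of $D_d^-$, and it is a compact null subset of $(0,\infty)$. The operators $W_\pm$ are injective, and $\dim\ker W_-^*=\dim\H_\ads(H)$.
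\end{Lemma}

\begin{proof}
By \eqref{eq:jump} and \eqref{eq:S}, the operators $S(\lambda)-1$ and $M_+(\lambda)^{-1}M_-(\lambda)-1$ have the same non-zero eigenvalues, with multiplicities. Hence $s=\det_d(M_+^{-1}M_-)$. Apply \eqref{eq:prod} to
\begin{equation}\label{eq:KK}
1+K_-=(1+K_+)\,M_+^{-1}M_- .
\end{equation}
Since $D_d^+$ has a continuous logarithm by Lemma \ref{lem:inv}, the first claim follows. As $D_d^-(\infty)=1$, the real zeros of $D_d^-$ form a compact null set, and $s=1$ on $(-\infty,0]$. Thus $S$ is injective, and so is $W_-$. Complex conjugation exchanges $W_-$ and $W_+$, which gives the remaining claims.
\end{proof}

\section{The cokernel of the wave operators}\label{sec:W}

For a bounded scalar or operator-valued function $F$ on $\R$, let $T(F):=\chi_+F\chi_+$ be the Wiener--Hopf operator on the half-line. The Fourier transform and the Cayley transform identify it with a Toeplitz operator on the Hardy space $\Ha^2$ of the unit disc.

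\begin{Proposition}\label{prop:WH}
Assume \eqref{eq:hyp}. Then $\Gamma^*$ maps $\ker T(M_-)$ bijectively onto $\H_\ads(H)$. Moreover, $W_-$ has closed range if and only if $E=\emptyset$.
\end{Proposition}

\begin{proof}
Let $A:=i\Gamma^*|_{\X_+}$ and $B:=M_+^{-1}\chi_+\Gamma:\H\to\X_+$. By \eqref{eq:W}, \eqref{eq:GG} and causality,
$$
1-AB=W_+^*,\qquad 1-BA=M_+^{-1}T(M_-),
$$
and $M_+^{-1}$ is an automorphism of $\X_+$. The first claim follows because $A$ maps $\ker(1-BA)$ bijectively onto $\ker(1-AB)$.

If $E=\emptyset$, then $M_-^{-1}$ is bounded. So $S$ is invertible, with $S^{-1}=1+i\Gamma^*M_-^{-1}\Gamma$, and $W_-$ is bounded below. Conversely, suppose that $W_-$ has closed range. Then $W_+$ is bounded below, so $1-AB$ is onto, and hence so is $1-BA$. Therefore $M_-^*$, which is causal, is bounded below on $\X_+$. By translation invariance it is bounded below on $\X$. By continuity every $M_-(\lambda)^*$ is then injective, and $E=\emptyset$.
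\end{proof}

A bounded holomorphic function $F\not\equiv0$ on a disc or a half-plane is the product of an inner function $\theta$ and an outer function \cite[Ch.~II]{Ga}. We define $\deg F$ to be the number of zeros of $\theta$ if $\theta$ is a finite Blaschke product, and $\deg F:=\infty$ otherwise. The matrix case of the next lemma is classical, see \cite{SNF}, but we include a proof.

\begin{Lemma}\label{lem:codim}
Let $N=1+L$ with $L\in\A_+(\L^d)$ and $\det_dN\not\equiv0$. Then the orthogonal complement of $N\Ha^2(\C_+;\H)$ has dimension $\deg(\det_dN)$.
\end{Lemma}

\begin{proof}
We work on the disc. The values of $L$ form a compact set of compact operators. So there is an orthogonal projection $P$ of finite rank $m$ with $\|L(z)(1-P)\|\le1/2$ for all $z$. Put $N_1:=1+L(1-P)$ and $L_1:=N_1^{-1}L$. Then
$$
N=N_1\,(1+PL_1P)\,\big(1+(1-P)L_1P\big).
$$
The first and third factors have holomorphic inverses that are continuous up to the boundary. By \eqref{eq:prod}, it is therefore enough to treat a bounded holomorphic $m\times m$ matrix function $n$ and its ordinary determinant. Let $\mathcal K:=(n\Ha^2)^\perp$.

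Suppose that $\det n(z_0)=0$ with $|z_0|<1$. Let $Q$ be a rank one orthogonal projection with $Qn(z_0)=0$, and let $b$ be the Blaschke factor vanishing at $z_0$. Then $n=(1-Q+bQ)n_1$ with $n_1$ bounded and holomorphic. The first factor is an isometry of $\Ha^2$ whose range has codimension one. So passing from $n$ to $n_1$ lowers both $\dim\mathcal K$ and $\deg(\det n)$ by one. This settles the case of infinitely many zeros, and reduces the other cases to that of a zero-free determinant.

In that case $\deg(\det n)$ is $0$ or $\infty$. The same is true of $\dim\mathcal K$. Otherwise $\mathcal K$, being invariant under the backward shift, would contain an eigenvector $(1-\overline{z_0}z)^{-1}e$ with $|z_0|<1$, and $e$ would be orthogonal to $\Ran n(z_0)$.

It remains to show that $\mathcal K=\{0\}$ if and only if $\det n$ is outer. If $\det n$ is outer, then $n\Ha^2\supset(\det n)\Ha^2$ is dense. Conversely, let $p_j$ be matrix polynomials with $np_j\to1$ in $\Ha^2$. Consider $J(f):=\int\ln|f|-\ln|f(0)|$, where the integral is the mean over the circle. This functional is non-negative, additive on products, and zero exactly on outer functions. The arithmetic-geometric mean inequality and Jensen's inequality give
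$$
J(\det n)\le J\big(\det(np_j)\big)\le\frac m2\ln\Big(\frac1m\int\|np_j\|_{\L^2}^2\Big)-\ln|\det(np_j)(0)|\longrightarrow0 .\qedhere
$$
\end{proof}

\begin{Theorem}\label{thm:deg}
Assume \eqref{eq:hyp}. Then $\dim\H_\ads(H)=\deg D_d^-$.
\end{Theorem}

\begin{proof}
Let $N(z):=1+K_-(\overline z)^*$ for $z\in\C_+$. Then $T(N)^*=uT(M_-)$, so $\ker T(M_-)$ is the orthogonal complement of $N\Ha^2$. Since $\det_dN(z)=\overline{D_d^-(\overline z)}$, the claim follows from Proposition \ref{prop:WH} and Lemma \ref{lem:codim}.
\end{proof}

\section{Levinson's theorem}\label{sec:Lev}

For a bounded operator $A$, not necessarily Fredholm, set $\Index(A):=\dim\ker A-\dim\ker A^*$ whenever one of the two dimensions is finite. For a non-zero function $f\in L^\infty(\R)$ we define
$$
\Wind(f):=-\Index T(f)\in\mathbb Z\cup\{\pm\infty\}.
$$
This makes sense because one of the two kernels is trivial, by Coburn's lemma. If $f$ is continuous and has no zero on $\dot\R$, then $\Wind(f)$ is its usual winding number as $\lambda$ increases. See \cite[Ch.~7]{Do} for both facts.

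\begin{Lemma}\label{lem:toep}
Let $0\ne F\in\Ha^\infty(\C_-)$ and $g\in C(\dot\R)$. Then $\Wind(F\e^g)=-\deg F$.
\end{Lemma}

\begin{proof}
On the circle the symbol is $f=\overline{\theta O}\,\e^g$, with $\theta$ inner, $O$ bounded and outer, and $\deg\theta=\deg F$. Write $g=g_1+\overline{g_2}$ with $g_1,g_2\in\Ha^2$. Since $g$ is continuous, Zygmund's theorem \cite[Sec.~III.2]{Ga} shows that $\e^{\pm g_j}\in\Ha^p$ for all $p<\infty$. Let $\Ha_0^p$ consist of the functions in $\Ha^p$ vanishing at $0$, and put $K_\theta^p:=\Ha^p\cap\theta\overline{\Ha_0^p}$. Both $K_\theta^1$ and $K_\theta^\infty$ have dimension $\deg\theta$.

A function $\varphi\in\Ha^2$ lies in $\ker T(f)$ if and only if $f\varphi\in\overline{\Ha^2_0}$. In that case
$$
\theta\,\overline{\e^{g_1}\varphi}=\overline{f\varphi}\;\e^{-g_2}/O
$$
is integrable, belongs to the Smirnov class, and vanishes at $0$. So it lies in $\Ha_0^1$, that is, $\e^{g_1}\varphi\in K_\theta^1$. Conversely, if $\kappa\in K_\theta^\infty$, then $f\e^{-g_1}\kappa=\overline{O\e^{g_2}}\;\overline\theta\kappa\in\overline{\Ha^2_0}$. Hence
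$$
\e^{-g_1}K_\theta^\infty\subset\ker T(f)\subset\e^{-g_1}K_\theta^1,
$$
and $\dim\ker T(f)=\deg\theta$. Finally, if $\varphi\in\ker T(\overline f)$, then $\theta O\e^{g_2}\varphi\in\Ha^1\cap\overline{\Ha^1_0}=\{0\}$.
\end{proof}

Our first main result now follows from Lemmas \ref{lem:s} and \ref{lem:toep}, Proposition \ref{prop:WH} and Theorem \ref{thm:deg}.

\begin{Theorem}\label{thm:index}
Let $d\ge3$, and let $V\in L^{d/2}(\R^d)$ satisfy $\Im V\le0$ and $\Im V\not\equiv0$. Then
$$
\Index(W_-)=\Wind\big({\det}_d\,S(\cdot)\big)=-\dim\H_\ads(H),
$$
where the common value may be $-\infty$. The operator $W_-$ is Fredholm if and only if $E=\emptyset$. In that case the middle term is an ordinary winding number, and in particular it is finite.
\end{Theorem}

If $\H_\ads(H)$ is finite dimensional, the semigroup restricted to it is a matrix exponential tending to $0$. As observed in \cite[Lem.~2.4]{AFR}, this has the following consequence.

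\begin{Corollary}\label{cor:disc}
Assume \eqref{eq:hyp}. If $\Wind(\det_dS(\cdot))$ is finite, for instance if $E=\emptyset$, then $\H_\ads(H)=\H_\disc(H)$.
\end{Corollary}

From now on $d=3$. For $\Im k\ge0$ we write $K(k^2)$ for the operator with kernel
\begin{equation}\label{eq:kernel}
u(x)v(x)\,\frac{\e^{ik|x-y|}}{4\pi|x-y|}\,v(y).
\end{equation}
Thus $k>0$ corresponds to $K_+$ and $k<0$ to $K_-$. By the Hardy--Littlewood--Sobolev inequality, $K(k^2)$ is bounded and continuous in $\L^2$. By the Riemann--Lebesgue lemma, $\Tr K(k^2)^2\to0$ as $|k|\to\infty$. Therefore
$$
D_2^\pm:={\det}_2(1+K_\pm)=D_3^\pm\exp\big(-\tfrac12\Tr K_\pm^2\big)
$$
belongs to $\A_\pm(\C)$, equals $1$ at infinity, and has the same zeros and the same degree as $D_3^\pm$.

Let $S_1(\lambda):=-2\pi iZ(\lambda)uZ(\lambda)^*$ be the Born approximation of $S(\lambda)-1$. Since $Z(\lambda)\in\L^4$ and $M_+^{-1}-u\in\L^2$, the operator $S(\lambda)-1-S_1(\lambda)$ is trace class. We may thus define
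$$
\Sigma(\lambda):={\det}_2\big(S(\lambda)\big)\,\exp\Tr\big(S(\lambda)-1-S_1(\lambda)\big).
$$
For integrable potentials the identities in the next lemma are well known, see \cite{Ne,Ya} and \cite[Lem.~4.2]{AFR}.

\begin{Lemma}\label{lem:Sigma}
Assume \eqref{eq:hyp} with $d=3$. Then $\Sigma=D_2^-/D_2^+$ on $\R$. If moreover $V\in L^1$, then
$$
\Sigma(\lambda)=\e^{2c\sqrt\lambda}\det S(\lambda),\qquad\lambda>0,
$$
with $c$ as in \eqref{eq:AFR}. In this case $D_2^\pm$ are $C^1$ on $\R\setminus\{0\}$, with derivatives $O(|\lambda|^{-1/2})$ near $0$.
\end{Lemma}

\begin{proof}
Let $Y:=M_+^{-1}M_--1$. By \eqref{eq:KK} we have $u(M_--M_+)=(1+K_+)Y$. Hence, by \eqref{eq:jump},
$$
\Tr(S-1-S_1)=\Tr\big((M_+^{-1}-u)(M_--M_+)\big)=-\Tr(K_+Y).
$$
Since $\det_2S=\det_2(1+Y)$, the first claim follows from \eqref{eq:prod} and \eqref{eq:KK}.

If $V\in L^1$, then $Z(\lambda)$ is Hilbert--Schmidt, and its kernel gives $\Tr S_1(\lambda)=-2c\sqrt\lambda$. Also, the $k$-derivative of \eqref{eq:kernel} is bounded by $v(x)v(y)$. So $k\mapsto K(k^2)$ is $C^1$ in $\L^2$ on $\{\Im k\ge0\}$.
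\end{proof}

Thus, for $V\in L^1$ and $\lambda\in(0,\infty)\setminus E$,
\begin{equation}\label{eq:logder}
\frac{\Sigma'(\lambda)}{\Sigma(\lambda)}=\frac{\d}{\d\lambda}\ln\det S(\lambda)+c\lambda^{-1/2}.
\end{equation}
This is the integrand in \eqref{eq:AFR} whenever $S(\cdot)$ is differentiable in the trace norm.

Lemma \ref{lem:Sigma} also shows that $(1+\mu^2)^{-1}\ln|\Sigma(\mu)|$ is integrable. The correction due to spectral singularities is the conjugate function
$$
\xi(\lambda):=\frac1\pi\Pv\int_\R\d\mu\,\Big(\frac1{\mu-\lambda}-\frac{\mu}{1+\mu^2}\Big)\ln|\Sigma(\mu)| .
$$

\begin{Theorem}\label{thm:formula}
Let $V\in L^{3/2}(\R^3)$ satisfy $\Im V\le0$ and $\Im V\not\equiv0$.
\begin{enumerate}[label=(\roman*)]
\item The function $\xi$ has a representative that is continuous on $\dot\R\setminus E$. The space $\H_\ads(H)$ is finite dimensional if and only if $\e^{-i\xi}\,\Sigma/|\Sigma|$ extends continuously to $\dot\R$. The winding number of this loop is then $-\dim\H_\ads(H)$.
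\item Suppose also that $V\in L^1$. Then $\xi$ is $C^1$ outside the null set $E\cup\{0\}$, and
\begin{equation}\label{eq:main}
\lim_{\Lambda\to\infty}\frac1{2\pi}\int_{-\Lambda}^{\Lambda}\d\lambda\,\Big(\Im\frac{\Sigma'(\lambda)}{\Sigma(\lambda)}-\xi'(\lambda)\Big)=-\dim\H_\ads(H).
\end{equation}
The integrals exist in $[-\infty,\infty)$, and both sides may equal $-\infty$.
\item Suppose that $V\in L^1$ and that $E=\{\lambda_1,\dots,\lambda_n\}$ with $n\ge0$. Suppose that for each $j$ there is $\nu_j>0$ such that $|\lambda-\lambda_j|^{-\nu_j}|\det S(\lambda)|$ extends to a positive H\"older continuous function near $\lambda_j$. Then
$$
\frac1{2\pi i}\Pv\int_0^\infty\d\lambda\,\Big(\frac{\d}{\d\lambda}\ln\det S(\lambda)+c\lambda^{-1/2}\Big)=-\dim\H_\ads(H)-\frac12\sum_{j=1}^n\nu_j ,
$$
where the principal value is taken at the points $\lambda_j$ and the integral is improper at infinity.
\end{enumerate}
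\end{Theorem}

\begin{proof}
$(i)$ Write $D_2^+=\e^h$ with $h\in\A_+(\C)$, and $D_2^-=\theta O$ with $\theta$ inner and $O$ outer in $\C_-$. Since $D_2^-$ is continuous and non-zero on $\dot\R\setminus E$, the function $\theta$ extends holomorphically across this set \cite[Sec.~II.6]{Ga}. So $\ln O$ is continuous up to $\dot\R\setminus E$.

The function $\ln O(z)-\overline{h(\overline z)}$ is holomorphic in $\C_-$, and its real part is the Poisson integral of $\ln|\Sigma|$. Hence $\xi=\arg O+\Im h$ a.e., up to an additive constant. This gives the continuous representative, and also
\begin{equation}\label{eq:red}
\e^{-i\xi}\,\Sigma/|\Sigma|={\rm const}\cdot\theta\,\e^{-2i\Im h}\qquad\hbox{on }\dot\R\setminus E .
\end{equation}
An inner function has continuous boundary values if and only if it is a finite Blaschke product. In $\C_-$, its winding number is then $-\deg\theta$. We conclude by Theorem \ref{thm:deg}.

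$(ii)$ The regularity of $\xi$ follows from the formula above and Lemma \ref{lem:Sigma}. Let $z_j$ be the zeros of $\theta$, repeated according to multiplicity. Let $\varpi$ be its singular measure, which is finite and carried by $E$. Then
$$
\theta(z)={\rm const}\cdot\prod_j\frac{z-z_j}{z-\overline{z_j}}\;\exp\Big(i\int\frac{\d\varpi(\mu)}{z-\mu}\Big).
$$
By \eqref{eq:red}, the integrand in \eqref{eq:main} equals
$$
-\sum_j\frac{2|\Im z_j|}{|\lambda-z_j|^2}-\int\frac{\d\varpi(\mu)}{(\lambda-\mu)^2}-2\Im h'(\lambda).
$$
The last term is locally integrable, and it contributes $0$ in the limit because $h$ is continuous on $\dot\R$. The other terms are non-positive, so Tonelli's theorem applies. Each $z_j$ contributes $-2\pi$, and $\varpi$ contributes $-\infty$ unless it vanishes. The total is $-2\pi\deg\theta$.

$(iii)$ The conjugate function of $\ln|\lambda-\lambda_j|$ is $\pi\chi_{(\lambda_j,\infty)}$ plus a constant. The conjugate of a function that is H\"older continuous near $\lambda_j$ is continuous there. So $\xi$ jumps by $\pi\nu_j$ at $\lambda_j$. Since $\xi(-\infty)=\xi(+\infty)$, we get $\Pv\int_\R\xi'=-\pi\sum_j\nu_j$. Also $\Pv\int_0^\infty\Re(\Sigma'/\Sigma)=0$, because $\Sigma(0)=\Sigma(\infty)=1$ and $|\Sigma(\lambda_j+\varepsilon)/\Sigma(\lambda_j-\varepsilon)|\to1$. As $\Sigma=1$ on $\R_-$, the claim follows from \eqref{eq:logder} and \eqref{eq:main}.
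\end{proof}

The case $n=0$ of $(iii)$ extends \eqref{eq:AFR} from $\alpha>7$ to $V\in L^1\cap L^{3/2}$.

\begin{Remark}\label{rem:two}
The decay rate $\alpha=2$ cannot be included. Let $V=-i\varepsilon\langle x\rangle^{-2}$ on $\R^3$ with $0<\varepsilon\le1/12$. By \eqref{eq:kernel} and Hardy's inequality, $\|K(z)\|\le1/3$. So \eqref{eq:S} remains valid by Kato's theory \cite{Ka}, and $\|iM_+^{-1}-1\|\le1/2$. By scaling,
$$
\|S(\lambda)-1\|\ge\pi\|Z(\lambda)\|^2=\pi\varepsilon\,\big\|\F_0(1)(\lambda+|x|^2)^{-1/2}\big\|^2,
$$
and the right-hand side increases as $\lambda\searrow0$. Thus $S(\lambda)$ tends to $1$ at infinity but not at $0$.
\end{Remark}

\section{Disappearing states without eigenvalues}\label{sec:ex}

In this section $d=3$. By Theorem \ref{thm:deg}, a singular inner factor of $D_2^-$ makes $\H_\ads(H)$ infinite dimensional, whether or not $H$ has eigenvalues. We determine the decay rate at which such a factor can occur. The positive result uses Pavlov's quasi-analyticity argument \cite{Pa1}.

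\begin{Proposition}\label{prop:Pavlov}
Assume \eqref{eq:hyp} and $|V(x)|\le C\e^{-\varepsilon\sqrt{|x|}}$ for some $\varepsilon>0$. Then the hypotheses of Theorem \ref{thm:formula}\,$(iii)$ hold with integers $\nu_j$, and $\H_\ads(H)=\H_\disc(H)$ is finite dimensional.
\end{Proposition}

\begin{proof}
From \eqref{eq:kernel} we get $\|\partial_k^nK(k^2)\|_{\L^2}\le C^{n+1}n^{2n}$ for $\Im k\ge0$ and $n\ge1$. By the Fa\`a di Bruno formula, $f(k):=\det_2(1+K(k^2))$ satisfies bounds of the same form.

If $f$ vanished to infinite order at a real point $k_1$, Taylor's formula would give $|f(k)|\le C\e^{-1/(C|k-k_1|)}$. This contradicts the local integrability of $\ln|f|$. Hence, near each real zero $k_1$, we have $f(k)=(k-k_1)^\nu f_1(k)$ with $f_1$ smooth up to the boundary and non-zero.

It follows that $E$ is finite. Dividing $D_2^-$ by the outer function $\prod_j\big((z-\lambda_j)/(z-i)\big)^{\nu_j}$ leaves an element of $\A_-(\C)$ with no zero on $\dot\R$. So $\deg D_2^-<\infty$, and we conclude by Theorem \ref{thm:deg} and Corollary \ref{cor:disc}.
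\end{proof}

Our example will be an absorbing square well with one spectral singularity, to which we add a small real tail. For a radial potential $V(x)=Q(|x|)$, the operator $K(k^2)$ is reduced by the space $\H_\rad$ of radial functions. Suppose that $Q$ is bounded and rapidly decaying, and let $\psi(x,k)\sim\e^{ikx}$ be the Jost solution of $-\psi''+Q\psi=k^2\psi$ on the half-line. The Jost function is $F(k):=\psi(0,k)$. The Jost--Pais formula \cite{JP}, \cite[Ch.~5]{Si} states that, for $\Im k\ge0$,
\begin{equation}\label{eq:JP}
{\det}_2\big(1+K(k^2)|_{\H_\rad}\big)=F(k)\exp\Big(-\int_0^\infty\d x\,Q(x)\,\e^{ikx}\frac{\sin kx}{k}\Big).
\end{equation}

Let $\chi$ be the indicator function of the unit ball, and $\tau_0:=\pi^2/4$. The Jost function of $-\tau\chi$ is the entire function
$$
a(k):=\e^{ik}\Big(\cos\kappa-ik\frac{\sin\kappa}\kappa\Big),\qquad\kappa^2=k^2+\tau .
$$
In the half-plane $\Im k\ge0$, the function $\e^{2ik}a(-k)$ is bounded, and $a(k)\to1$ as $|k|\to\infty$, locally uniformly in $\tau$.

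\begin{Lemma}\label{lem:well}
\begin{enumerate}[label=(\roman*)]
\item There is $\eta_0>0$ with the following property. If $V\in L^{3/2}$ is radial and $\langle x\rangle^2|V+\tau_0\chi|\le\eta_0$, then $1+K(k^2)$ is invertible on $\H_\rad^\perp$ whenever $\Im k\ge0$.
\item For small $k_0>0$ there is $\tau=\tau_0+2ik_0+O(k_0^2)$ such that the only zero of $a$ in $\{\Im k\ge0\}$ is a simple zero at $-k_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The function $f_0:=\chi\sin(\pi|x|/2)/|x|$ is positive on the ball and satisfies $f_0=\tau_0\chi R_0(0)\chi f_0$. Suppose that $0\ne f=\tau_0\chi R_0(k^2)\chi f$ with $\Im k\ge0$. Then $|f|\le\tau_0\chi R_0(0)\chi|f|$, and pairing with $f_0$ shows that equality holds. So $|f|>0$ a.e.\ on the ball, $k$ is real, and for a.e.\ $x$ in the ball the argument of $\e^{ik|x-y|}f(y)$ does not depend on $y$. This forces $k=0$ and $\arg f$ constant. In particular $f\notin\H_\rad^\perp$.

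$(i)$ For $V=-\tau_0\chi$, the inverse of $1+K(k^2)$ on $\H_\rad^\perp$ therefore exists, and it is uniformly bounded by Lemma \ref{lem:K}. Let $G:=\langle x\rangle^{-1}R_0(k^2)\langle x\rangle^{-1}$, so that $\|G\|\le4$ by Hardy's inequality. In view of the identity $(1+BA)^{-1}=1-B(1+AB)^{-1}A$, we may replace $1+K(k^2)$ with $1+\langle x\rangle^2VG$. A Neumann series now gives the claim.

$(ii)$ By the first paragraph and \eqref{eq:JP}, for $\tau=\tau_0$ the only zero of $a$ in $\{\Im k\ge0\}$ is $k=0$. Near $(k,\tau)=(0,\tau_0)$,
$$
\pi a(k)=-2ik-(\tau-\tau_0)+O\big(|k|^2+|\tau-\tau_0|^2\big).
$$
The claim follows from the implicit function theorem and Hurwitz's theorem.
\end{proof}

Next we produce a real tail with a prescribed reflection coefficient. The method is layer stripping, as in \cite{SWG,Si2}.

\begin{Lemma}\label{lem:inverse}
Let $m(y):=(1+y)^{-2}\e^{-\mu y^b}$ with $\mu>0$ and $0<b<1$, and let $0<\eta\le1/20$. Let $\rho\in C^1([0,\infty))$ be real, vanish on $[0,1]$, and satisfy $|\rho|+|\rho'|\le\eta m$. Set $r(k):=\int_0^\infty\d y\,\rho(y)\e^{2iky}$.

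Then there is a real continuous function $q$, vanishing on $[0,1]$, with $|q|\le2\eta m$ and the following property. The Jost function of $-\tau\chi_{[0,1]}+q$ is
$$
F(k)=\e^{\ell(k)}\big(a(k)+r(k)a(-k)\big),
$$
where $\ell$ is bounded on $\{\Im k\ge0\}$.
\end{Lemma}

\begin{proof}
On $\{0\le x\le y\}$ consider the equation
\begin{equation}\label{eq:B}
B(x,y)=\rho(y)+\int_0^x\d x'\,B(x',x')\int_{x'}^y\d t\,B(x',t)\,B(x',x'+y-t).
\end{equation}
We work in the Banach space of real functions $B$ that vanish for $y\le1$ and are continuous together with $\partial_yB$. The norm is $\sup\,(|B|+|\partial_yB|)/m(y)$.

The weight $m$ is decreasing, $m\le1$, $\int_0^\infty m\le1$, and $\int_0^y\d t\,m(t)m(y-t)\le8m(y)$. So the trilinear map in \eqref{eq:B} has norm at most $8+(1+8)=17$. Since $17\cdot3\cdot(2\eta)^2<1$, the right-hand side of \eqref{eq:B} is a contraction of the ball of radius $2\eta$ into itself.

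Let $B$ be the fixed point. It is $C^1$, with $|\partial_xB|\le Cm(y)$ and $(\partial_xB)(x,x)=0$. Put $p(x):=-B(x,x)$ and $q:=p'+p^2$. Then $p=0$ on $[0,1]$ and $|q|\le|p'|+|p|\le2\eta m$.

For $\Im k\ge0$ set $\gamma(x):=\int_x^\infty\d y\,B(x,y)\e^{2ik(y-x)}$. Differentiating and using \eqref{eq:B}, we find
$$
\gamma'=-2ik\gamma+p\,(1-\gamma^2).
$$
Hence $\psi_1:=\exp\big(ikx-\int_x^\infty p\gamma\big)$ and $\psi_2:=\gamma\psi_1$ satisfy
$$
\psi_1'=ik\psi_1+p\psi_2,\qquad\psi_2'=-ik\psi_2+p\psi_1 .
$$
It follows that $\psi:=\psi_1+\psi_2$ solves $-\psi''+q\psi=k^2\psi$, and it is the Jost solution. For $x\le1$ we have $B(x,y)=\rho(y)$, so
$$
\psi(x)=\e^{\ell(k)}\big(\e^{ikx}+r(k)\e^{-ikx}\big),\qquad\ell(k):=-\int_0^\infty p\gamma .
$$
Adding the well replaces $\e^{\pm ikx}$ on $[0,1]$ by the solutions with the same Cauchy data at $x=1$. Their values at $0$ are $a(\pm k)$.
\end{proof}

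It remains to choose $r$. The difficulty is that $a(k)+r(k)a(-k)$ must vanish to infinite order at $-k_0$ while $\rho$ stays small. For this we use a function that passes from $1$ to $0$ slowly on a logarithmic scale. We write $f^\#(k):=\overline{f(-\overline k)}$.

\begin{Lemma}\label{lem:phi}
Let $\eta>0$ and $0<\sigma<1$. There is a function $\phi=\phi^\#$, holomorphic and zero-free on the Riemann sphere minus the segment $[-i,0]$, with $\phi(\infty)=1$ and the following properties.
\begin{enumerate}[label=(\roman*)]
\item With $\phi(0):=0$, the function $\phi$ is bounded and continuous on $\{\Im w\ge0\}$. On $\C_+$ it satisfies $|w^n\phi^{(n)}(w)|\le\eta$ for $n=1,2,3$.
\item There is $\varepsilon>0$ such that $|\phi(iy)|\le\e^{-\varepsilon/y}$ for all $y>0$.
\item $\phi$ is smooth on $\R$, and $\sup_\R|\phi^{(n)}|\le C^{n+1}n^{2n/\sigma}$ for all $n\ge1$.
\end{enumerate}
\end{Lemma}

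\begin{proof}
Put $\zeta:=1+i/w$. For $\vartheta,\varepsilon\in(0,1/2]$ define
$$
\phi(w):=\exp(1-\zeta^\vartheta)\,\exp\big(\varepsilon(2-\zeta^\sigma-\zeta)\big).
$$
If $\Im w\ge0$, then $\Re\zeta\ge1$ and $\Re\zeta^\vartheta\ge|\zeta|^\vartheta/\sqrt2$. Only the derivative bounds require an argument.

For $n=1,2,3$, applying $\zeta^n\partial_\zeta^n$ to the first factor multiplies it by $\vartheta$ times a polynomial in $\zeta^\vartheta$ with bounded coefficients. The result is $O(\vartheta)$ on $\{\Re\zeta\ge1\}$. There the second factor is bounded, its $\zeta$-derivatives are $O(\varepsilon)$, and the first factor and its derivatives decay faster than any power of $|\zeta|$. Hence $|\zeta^n\partial_\zeta^n\phi|\le C\vartheta+C_\vartheta\varepsilon$. Since $w\partial_w=(1-\zeta)\partial_\zeta$, we obtain $(i)$ by choosing first $\vartheta$ and then $\varepsilon$.

For $(iii)$ let $b:=\frac14\cos(\pi\sigma/2)$, let $t$ be real and small, and let $|w-t|\le b|t|^{2-\sigma}$. Then $|i/w-i/t|\le2b|t|^{-\sigma}$. Consequently
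$$
\Re\zeta\ge-2b|t|^{-\sigma},\qquad\Re\zeta^\sigma=(4b+o(1))|t|^{-\sigma},\qquad\Re\zeta^\vartheta\ge0 .
$$
So $|\phi(w)|\le C\e^{-\varepsilon b|t|^{-\sigma}}$, and Cauchy's estimates give
$$
|\phi^{(n)}(t)|\le C\,n!\,b^{-n}|t|^{-n(2-\sigma)}\e^{-\varepsilon b|t|^{-\sigma}}\le C^{n+1}n^{2n/\sigma}.
$$
Away from $t=0$ the bound follows from holomorphy.
\end{proof}

\begin{Lemma}\label{lem:r}
Let $k_0<\pi/8$ and $\tau$ be as in Lemma \ref{lem:well}\,$(ii)$, and let $\eta>0$ and $0<\sigma<1$. There is a real function $\rho\in C^1([0,\infty))$, vanishing on $[0,1]$, such that the following hold for some constant $C$.
\begin{enumerate}[label=(\roman*)]
\item $|\rho(y)|+|\rho'(y)|\le\min\big\{\eta(1+y)^{-2},\,C\e^{-y^{\sigma/2}/C}\big\}$.
\item With $r$ as in Lemma \ref{lem:inverse}, the function $f(k):=a(k)+r(k)a(-k)$ vanishes in $\{\Im k\ge0\}$ only at $-k_0$. Moreover $|f(-k_0+iy)|\le C\e^{-1/(Cy)}$ for small $y>0$.
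\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Construction.} Choose $0\ne\omega\in C_c^\infty((1,2))$ with $\omega\ge0$, and set
$$
h(k):=(k^2-k_0^2)\int\d y\,\omega(y)\e^{2iky}.
$$
Then $h=h^\#$ has simple zeros at $\pm k_0$, and
\begin{equation}\label{eq:h}
|h^{(n)}(k)|\le C^{n+1}|\e^{2ik}|\langle k\rangle^{-3},\qquad\Im k\ge0,\quad n\ge0 .
\end{equation}
For some $R\in(0,k_0/4)$, the function $g(k):=-a(k)/\big(a(-k)h(k)\big)$ is holomorphic and zero-free near the disc $|k+k_0|\le2R$. We define it near the disc $|k-k_0|\le2R$ by requiring $g=g^\#$. Let $\mathcal C$ be the positively oriented boundary of the two discs.

Take $\phi$ from Lemma \ref{lem:phi}. For $0<\delta<R$ set
$$
\Phi(k):=\phi\Big(\frac{k+k_0}\delta\Big)\phi\Big(\frac{k-k_0}\delta\Big),\qquad
X(k):=\frac1{2\pi i}\int_{\mathcal C}\d\zeta\,\frac{g(\zeta)}{\zeta-k}\Big(1-\frac{\Phi(k)}{\Phi(\zeta)}\Big).
$$
The second expression is Hermite's interpolation formula. The function $X=X^\#$ is holomorphic wherever $\Phi$ is, including at infinity. Inside the two discs,
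\begin{equation}\label{eq:X}
X=g-\Phi g_\delta,\qquad g_\delta(k):=\frac1{2\pi i}\int_{\mathcal C}\frac{g(\zeta)\,\d\zeta}{\Phi(\zeta)(\zeta-k)} .
\end{equation}
As $\delta\to0$, we have $\Phi\to1$ uniformly outside any neighbourhood of $\pm k_0$. Hence $g_\delta\to g$ locally uniformly in the open discs. By \eqref{eq:X} and the maximum principle, $X\to0$ uniformly outside any neighbourhood of $\pm k_0$, and so do its derivatives. Also, $X$ is bounded on $\{\Im k\ge0\}$ uniformly for small $\delta$.

Set $r:=hX$ and $\rho(y):=\pi^{-1}\int_\R\d k\,r(k)\e^{-2iky}$. Since $r=r^\#$, the function $\rho$ is real. By \eqref{eq:h} it is $C^1$ and vanishes for $y\le1$, and $r$ is recovered from it by Fourier inversion.

\emph{Proof of $(ii)$.} For $|k+k_0|\le R$, equation \eqref{eq:X} and the definition of $g$ give
$$
f=a\,\Phi\,g_\delta/g .
$$
For small $\delta$, the quotient $g_\delta/g$ has no zero there. So $f$ vanishes in this half-disc only at $-k_0$, and the bound follows from Lemma \ref{lem:phi}\,$(ii)$. In the rest of the half-plane $|a|$ is bounded below. On the other hand $r(k)a(-k)\to0$ uniformly as $\delta\to0$, by \eqref{eq:h} and because $h(\pm k_0)=0$. So $f$ has no other zero for small $\delta$.

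\emph{Proof of $(i)$.} We denote by $C_0$ constants that depend only on $h$, $g$ and $R$. Let $w=k\mp k_0$ with $|w|\le R$ and $\Im w>0$. By \eqref{eq:X},
$$
X=(g-\widetilde g_\delta)+\big(1-\phi(w/\delta)\big)\widetilde g_\delta,\qquad\widetilde g_\delta(k):=\phi\Big(\frac{k\pm k_0}{\delta}\Big)g_\delta(k),
$$
and $\widetilde g_\delta\to g$ with all derivatives as $\delta\to0$. Moreover $|w|\,|1-\phi(w/\delta)|\to0$ uniformly. By Lemma \ref{lem:phi}\,$(i)$, for small $\delta$,
$$
|X|\le C_0\eta|w|^{-1},\qquad|X^{(n)}|\le C_0\eta|w|^{-n}\quad(n=1,2,3).
$$
In these half-discs $|h|\le C_0|w|$. Outside them we use \eqref{eq:h} and the convergence $X\to0$. For small $\delta$, the functions $r_j(k):=k^jr(k)$, $j=0,1$, therefore satisfy
$$
|r_j'''(k)|\le C_0\eta\big(|k-k_0|^{-2}+|k+k_0|^{-2}\big),\qquad k\in\C_+ .
$$
For $y\ge1$ we move the contour in the definition of $\rho^{(j)}(y)$ to $\R+i/y$ and integrate by parts three times. This gives
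$$
|\rho^{(j)}(y)|\le C_0\,y^{-3}\int_{\R+i/y}|r_j'''|\le C_0\eta\,y^{-2}.
$$
Since $\eta$ was arbitrary, the first bound in $(i)$ follows.

Now fix $\delta$. By \eqref{eq:X} and Lemma \ref{lem:phi}\,$(iii)$, we have $\sup_\R|X^{(n)}|\le C^{n+1}n^{2n/\sigma}$. By \eqref{eq:h}, the norms $\|r_j^{(n)}\|_{L^1(\R)}$ obey bounds of the same form. Hence $|\rho^{(j)}(y)|\le C^{n+1}n^{2n/\sigma}y^{-n}$ for all $n\ge1$, and optimizing in $n$ gives the second bound.
\end{proof}

\begin{Theorem}\label{thm:example}
Let $0<\beta<1/2$. There is a radial potential $V$ on $\R^3$ with $|V(x)|\le C\e^{-|x|^\beta}$, with $\Im V<0$ on the unit ball and $\Im V=0$ outside it, such that $H$ has no eigenvalue, $H$ has exactly one spectral singularity, and $\dim\H_\ads(H)=\infty$.
\end{Theorem}

\begin{proof}
Choose $b$ and $\sigma$ with $\beta<b<\sigma/2<1/2$. Take $k_0$ and $\tau$ as in Lemma \ref{lem:well}, with $k_0<\pi/8$ so small that $\Im\tau>0$ and $2|\tau-\tau_0|\le\eta_0$. Let $\eta:=\min\{1/20,\eta_0/2\}$, and take $\rho$ from Lemma \ref{lem:r} applied with $\eta/2$.

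If $\mu>0$ is small enough, then $|\rho|+|\rho'|\le\eta(1+y)^{-2}\e^{-\mu y^b}$. Indeed, the second bound of Lemma \ref{lem:r}\,$(i)$ gives this for large $y$, uniformly in $\mu\le1$, and the first bound gives it on the remaining interval. Let $q$ be given by Lemma \ref{lem:inverse}, and set
$$
V(x):=-\tau\chi(x)+q(|x|).
$$
This potential has the required decay and sign, and $\langle x\rangle^2|V+\tau_0\chi|\le\eta_0$.

By Lemma \ref{lem:well}\,$(i)$, the factor of $\det_2(1+K(k^2))$ coming from $\H_\rad^\perp$ is bounded and zero-free. By \eqref{eq:JP} and Lemmas \ref{lem:inverse} and \ref{lem:r}, the only zero of $\det_2(1+K(k^2))$ in $\{\Im k\ge0\}$ is therefore $-k_0$. So $E=\{k_0^2\}$, and $H$ has no eigenvalue outside $[0,\infty)$. It has no real eigenvalue either, since an eigenfunction would vanish on the unit ball, contrary to unique continuation.

The points $z_y:=(-k_0+iy)^2$ lie in $\C_-$ and tend to $k_0^2$ as $y\searrow0$. By Lemma \ref{lem:r}\,$(ii)$,
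$$
\limsup_{y\searrow0}\,|\Im z_y|\ln|D_2^-(z_y)|<0 .
$$
For an outer function this limit would be $0$, by the Poisson formula and dominated convergence. Thus the inner factor of $D_2^-$ is non-constant and has no zero. Hence $\deg D_2^-=\infty$, and Theorem \ref{thm:deg} gives $\dim\H_\ads(H)=\infty$.
\end{proof}

Together with Proposition \ref{prop:Pavlov}, this yields the exact threshold.

\begin{Corollary}
Let $\beta>0$. The equality $\H_\ads(H)=\H_\disc(H)$ holds for every potential on $\R^3$ satisfying \eqref{eq:hyp} and $|V(x)|\le C\e^{-|x|^\beta}$ if and only if $\beta\ge1/2$.
\end{Corollary}

\end{document}
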